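\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ab}{ab}
\begin{document}

\title{On the asphericity of the $k$-Catalan arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-Catalan arrangement of a crystallographic root system $\Phi$, whose dominant regions index the $k$-generalised nonnesting partitions, lies between the Weyl arrangement and the affine Weyl arrangement. Both of these have aspherical complexified complements. We prove that the $k$-Catalan arrangement does not if $\Phi$ has type $D$ or $E$ and $k\geq2$, or type $F_4$ or $B_n$ with $n\geq4$ and $k\geq3$. We also show that the arrangements defined by order ideals of the root poset are all aspherical exactly in types $A$, $B$, $C$ and $G_2$. This disproves a conjecture of Amend and R\"ohrle, including its type $D$ case, which had been regarded as settled. In addition, we prove a vanishing theorem for the restrictions of an arbitrary aspherical arrangement.
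\end{abstract}

\maketitle

\section{Introduction}
Two families of hyperplane arrangements underlie the theory of nonnesting partitions of a crystallographic root system $\Phi$. The first consists of the $k$-Catalan arrangements. Their dominant regions correspond to the $k$-generalised nonnesting partitions \cite{Ath05}, and Thiel \cite{Thi14} showed that the enumeration of these regions by their floors recovers the $F$-triangle of the generalised cluster complex. The second consists of the ideal arrangements, one for each order ideal of the root poset. These describe the $k$-Catalan arrangement near its lattice points.

Both families share much of the behaviour of the Weyl arrangement. Ideal arrangements are free \cite{ABCHT16}, and so are the cones over the $k$-Catalan arrangements \cite{Yos04}. The main topological property of the Weyl arrangement is that it is $K(\pi,1)$: its complexified complement is aspherical \cite{Bri73,Del72}. Paolini and Salvetti \cite{PS21} proved the same for the affine Weyl arrangement. So the $k$-Catalan arrangement is $K(\pi,1)$ for $k=0$ and in the limit $k\to\infty$. Freeness alone does not imply asphericity \cite{ER95}, but Amend and R\"ohrle \cite{AR19} conjectured that every ideal arrangement is $K(\pi,1)$. They published a proof for the classical types and for most ideals in the exceptional types.

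We determine the root systems for which this conjecture holds. It fails in types $D$, $E$ and $F_4$, and the $k$-Catalan arrangement fails to be $K(\pi,1)$ along with it. In particular, the type $D$ case of the theorem in \cite{AR19} is incorrect.

The reason lies in the restrictions of these arrangements. Asphericity is known to pass to localisations \cite{Par93}. It has been thought not to pass to restrictions, on the strength of examples of Amend, M\"oller and R\"ohrle \cite{AMR18}. These are subarrangements of Weyl arrangements of type $D$, with a restriction whose failure to be $K(\pi,1)$ is detected by a simple triangle. We show that no arrangement with such a restriction is $K(\pi,1)$. More generally, we prove that every restriction of a $K(\pi,1)$ arrangement has a canonical covering space with no homology in the top degree.

\section{Definitions and the Main Result}
An \textit{arrangement} $\A$ is a finite set of affine hyperplanes in $\C^n$, and $M(\A)$ denotes the complement of their union. We call $\A$ a \textit{$K(\pi,1)$ arrangement} if the universal cover of $M(\A)$ is contractible. It is \textit{essential} if the linear parts of its defining equations span the dual space. Every arrangement is the product of an essential one with an affine space, and this factor does not change the homotopy type of the complement.

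A \textit{flat} is a nonempty intersection $X$ of one or more hyperplanes of $\A$. The \textit{localisation} $\A_X$ consists of the hyperplanes containing $X$. The \textit{restriction} $\A^X$ is the arrangement in $X$ cut out by the other hyperplanes. Restrictions of essential arrangements are essential.

We use the following standard facts \cite{OT92}. The smooth affine variety $M(\A)$ has the homotopy type of a finite CW complex of dimension at most $n$. Its first homology group is free abelian, and the winding numbers around the hyperplanes form a basis of $H^1(M(\A);\Z)$. If $\A$ is essential and all its hyperplanes pass through one point, then $H^n(M(\A);\F)\neq0$ for every field $\F$.

Given a flat $X$, push $M(\A^X)$ slightly off $X$ in a fixed direction parallel to no hyperplane of $\A_X$. This gives a map $M(\A^X)\to M(\A)$, made explicit in \textbf{Lemma \ref{tube}}. Let $K_X$ be the kernel of the induced map on fundamental groups, and let $Y_X\to M(\A^X)$ be the regular covering with fundamental group $K_X$.

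\begin{theorem}\label{Res}
Let $\A$ be a $K(\pi,1)$ arrangement and let $X$ be a flat of dimension $d\geq1$. Then $H_d(Y_X;\F)=0$ for every field $\F$.
\end{theorem}

Now let $\Phi$ be an irreducible crystallographic root system of rank $n$, with positive roots $\Phi^+$. We regard roots as linear forms on the complexified ambient space and write $H_{\alpha,i}=\{x\mid\langle x,\alpha\rangle=i\}$. The \textit{$k$-Catalan arrangement} is
$$\Cat^{(k)}(\Phi)=\{H_{\alpha,i}\mid\alpha\in\Phi^+,\ i\in\Z,\ -k\leq i\leq k\}\text{.}$$
It distinguishes type $B_n$ from type $C_n$. As usual, $B_n$ is the system with short roots $\pm e_i$.

In the \textit{root poset} $\Phi^+$, we have $\alpha\leq\beta$ when $\beta-\alpha$ is a sum of simple roots. An \textit{order ideal} is a subset $J\subseteq\Phi^+$ that is closed under going down, and its \textit{ideal arrangement} is
$$\A(J)=\{H_{\alpha,0}\mid\alpha\in J\}\text{.}$$

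Our main result is the following.

\begin{theorem}\label{Main}
Let $\Phi$ be an irreducible crystallographic root system of rank $n$.
\begin{enumerate}
\item[(i)] All ideal arrangements of $\Phi$ are $K(\pi,1)$ if and only if $\Phi$ has type $A$, $B$, $C$ or $G_2$.
\item[(ii)] Suppose that $\Phi$ has type $D_n$ with $n\geq4$, $E_6$, $E_7$ or $E_8$ and that $k\geq2$, or that $\Phi$ has type $B_n$ with $n\geq4$ or $F_4$ and that $k\geq3$. Then the fundamental group of $M(\Cat^{(k)}(\Phi))$ contains $\Z^{n+1}$, and $\Cat^{(k)}(\Phi)$ is not $K(\pi,1)$.
\end{enumerate}
\end{theorem}

The positive half of (i) is known. Part (ii) is not a complete classification: we do not decide types $A$, $C$, $B_3$ and $G_2$, nor the smaller positive values of $k$ in the other types.

We begin by describing a neighbourhood of a flat and proving \textbf{Theorem \ref{Res}}. The same description then gives an obstruction to asphericity, and we prove \textbf{Theorem \ref{Main}} by locating this obstruction in rank four. Since the result contradicts a published statement, we have kept its proof elementary and independent of \textbf{Theorem \ref{Res}}. In the last section we draw consequences of both theorems.

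\section{Proof of Theorem \ref{Res}}
Let $X$ be a flat of dimension $d$ and codimension $c=n-d$. Choose coordinates $\C^n=X\times\C^c$ in which $X$ is $X\times\{0\}$. Then $M(\A_X)=X\times N$, where $N$ is the complement of an essential arrangement of linear hyperplanes in $\C^c$. Let $r\colon M(\A)\to N$ be the projection.

For $x\in M(\A^X)$, let $\varepsilon(x)>0$ be the minimum of $1$ and the distances from $x$ to the hyperplanes not containing $X$. Define
$$\iota\colon M(\A^X)\times N\to M(\A)\text{,}\qquad \iota(x,y)=\left(x,\frac{\varepsilon(x)\,y}{1+|y|}\right)\text{.}$$
This is a homeomorphism onto $T\cap M(\A)$, where
$$T=\{(x,y)\mid x\in M(\A^X),\ |y|<\varepsilon(x)\}\text{.}$$
The map used to define $K_X$ is $x\mapsto\iota(x,y)$ for a fixed $y\in N$.

\begin{lemma}\label{tube}
The map $\iota$ is injective on first integral homology, and $r\circ\iota$ is homotopic to the projection onto $N$.
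\begin{proof}
The point $r(\iota(x,y))$ is a positive multiple of $y$, which gives the second claim.

Let $f$ be an equation of a hyperplane $H\in\A$. If $H\supseteq X$, then $f(\iota(x,y))$ is a positive multiple of $f(y)$. Otherwise $f$ has no zero on $T$, and shrinking $y$ gives a homotopy from $f\circ\iota$ to $(x,y)\mapsto f(x)$ through maps to $\C^*$. So the winding numbers around all hyperplanes of $\A_X$ and of $\A^X$ lie in the image of $\iota^*$. They span $H^1(M(\A^X)\times N;\Z)$. Thus $\iota^*$ is surjective on $H^1$, and the first claim follows because first homology is free abelian.
\end{proof}
\end{lemma}

In particular, $N$ is a homotopy retract of $M(\A)$. This is the usual proof that localisations of $K(\pi,1)$ arrangements are $K(\pi,1)$ \cite{Par93}.

We also need Artin's vanishing theorem, without any finiteness condition on stalks. Call a sheaf on a complex variety \textit{weakly constructible} if it is locally constant along the strata of a finite algebraic stratification. If $\mathcal{G}$ is such a sheaf on an affine variety $Z$, then
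\begin{equation}\label{Artin}
H^p(Z;\mathcal{G})=0\quad\text{for }p>\dim Z\text{.}
\end{equation}
See \cite[Section 1]{Nor02} or \cite[Section 10.3]{KS90}.

\begin{proof}[Proof of Theorem \ref{Res}]
Write $M=M(\A)$ and $M^X=M(\A^X)$. As a homotopy retract of $M$, the space $N$ is aspherical, and $\iota$ maps $\pi_1(N)$ isomorphically onto a subgroup $G$ of $\pi_1(M)$. Let $p\colon M_G\to M$ be the covering with fundamental group $G$, and let $L=p_*\F$. This is a local system, in general of infinite rank. Both $M_G$ and $N$ are aspherical with fundamental group $G$, and $n>c$. So
\begin{equation}\label{zero}
H^n(M;L)=H^n(M_G;\F)=H^n(N;\F)=0\text{.}
\end{equation}

Let $U$ be the complement of those hyperplanes of $\A$ that do not contain $X$. It is an affine variety of dimension $n$. Consider the inclusions
$$j\colon M\to U\text{,}\qquad i\colon M^X\to U\text{,}\qquad u\colon U\setminus M^X\to U\text{.}$$
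Here $i$ is closed, while $j$ and $u$ are open. The flats of $\A$ stratify $U$, and $\A$ is locally a product along each stratum. So the sheaves $R^qj_*L$ are weakly constructible.

Near a point of a stratum of codimension $e$, the space $M$ has the homotopy type of a complex of dimension at most $e$. Hence $R^qj_*L$ vanishes along that stratum for $q>e$. It follows that $u_!u^*R^qj_*L$ is supported on a closed subvariety of $U$ of dimension at most $n-q$. By (\ref{Artin}), its cohomology vanishes above degree $n-q$. The hypercohomology spectral sequence gives
$$H^{n+1}(U;u_!u^*Rj_*L)=0\text{.}$$
The exact triangle $u_!u^*Rj_*L\to Rj_*L\to i_*i^*Rj_*L$ now shows that
$$H^n(M;L)\longrightarrow H^n(M^X;i^*Rj_*L)$$
is surjective. By (\ref{zero}), its target is zero.

The groups $H^p(M^X;i^*R^qj_*L)$ vanish unless $p\leq d$ and $q\leq c$. Since $n=d+c$, we obtain
\begin{equation}\label{corner}
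H^d(M^X;i^*R^cj_*L)=H^n(M^X;i^*Rj_*L)=0\text{.}
\end{equation}

It remains to find $Y_X$ in this local system. By \textbf{Lemma \ref{tube}}, the homomorphism $r_*$ is injective on $G$ and trivial on $\iota_*\pi_1(M^X)$. So these two subgroups intersect trivially, and
$$\iota_*^{-1}(G)=K_X\times\pi_1(N)\text{.}$$
Therefore the pullback of $p$ along $\iota$ has $Y_X\times N$ as one of its components. Write $\rho\colon Y_X\to M^X$ for the covering map. Then $\iota^*L$ has the pullback of $\rho_*\F$ as a direct summand. Consequently $i^*R^cj_*L$ has $H^c(N;\F)\otimes\rho_*\F$ as a direct summand.

The vector space $H^c(N;\F)$ is finite-dimensional and nonzero. So (\ref{corner}) gives
$$H^d(Y_X;\F)=H^d(M^X;\rho_*\F)=0\text{.}$$
This group is the dual of $H_d(Y_X;\F)$, which therefore vanishes too.
\end{proof}

\section{The Obstruction}
For a connected space $Z$ with finitely generated first homology, let $\ab(Z)$ be the largest number of pairwise commuting elements of $\pi_1(Z)$ whose classes in $H_1(Z;\mathbb{Q})$ are linearly independent. Such elements generate a free abelian group of rank $\ab(Z)$. We write $\ab(\A)$ for $\ab(M(\A))$.

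\begin{lemma}\label{ab}
Let $\A$ be an arrangement in $\C^n$.
\begin{enumerate}
\item[(i)] For every flat $X$, we have $\ab(\A)\geq\ab(\A^X)+\ab(\A_X)$.
\item[(ii)] If $\A$ is essential, then $\ab(\A)\geq n$.
\item[(iii)] If $\A$ is $K(\pi,1)$, then $\ab(\A)\leq n$.
\end{enumerate}
\begin{proof}
Commuting families in $\pi_1(M(\A^X))$ and $\pi_1(N)$ together form a commuting family in the product. By \textbf{Lemma \ref{tube}}, $\iota$ preserves linear independence in homology. This proves (i).

For a hyperplane $H$ we have $N=\C^*$, so (i) reads
\begin{equation}\label{plusone}
\ab(\A)\geq\ab(\A^H)+1\text{.}
\end{equation}
Induction on $n$ gives (ii).

If $\A$ is $K(\pi,1)$, then every subgroup of $\pi_1(M(\A))$ has a classifying space of dimension at most $n$. Since $H_{n+1}(\Z^{n+1})\neq0$, no subgroup is isomorphic to $\Z^{n+1}$. This proves (iii).
\end{proof}
\end{lemma}

The surplus commuting element will come from a line arrangement. For finite sets $P,Q\subset\C$, put
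$$F(P,Q)=\{(z,w)\in\C^2\mid z\notin P,\ w\notin Q,\ z\neq w\}\text{.}$$
The next lemma is a form of the simple triangle argument of Falk and Randell \cite{FR87}.

\begin{lemma}\label{tri}
If neither of $P$ and $Q$ contains the other, then $\ab(F(P,Q))\geq3$.
\begin{proof}
Choose $p\in P\setminus Q$ and $q\in Q\setminus P$. Let $D\subset\C$ be a topological open disc that contains $p$ and $q$ but no other point of $P\cup Q$. Then
$$F(P,Q)\cap(D\times D)=\{(z,w)\in D\times D\mid z\neq p,\ w\neq q,\ z\neq w\}\text{.}$$
Apply to both coordinates a homeomorphism $D\to\C$ with $p\mapsto0$ and $q\mapsto1$. This identifies the set above with the complement of the three lines $z=0$, $w=1$ and $z=w$ in $\C^2$. These lines are in general position, so the fundamental group of their complement is free abelian on three meridians \cite{Hat75}.

In $F(P,Q)$ we obtain three commuting meridians of the distinct lines $z=p$, $w=q$ and $z=w$. Their homology classes are linearly independent.
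\end{proof}
\end{lemma}

\begin{theorem}\label{Obs}
Let $\A$ be an essential arrangement in $\C^n$, let $X$ be a flat of codimension four, and let $H\in\A_X$. Suppose that, in suitable coordinates $(z,w,t)$ on $H/X$, the restriction of $\A_X$ to $H$ is defined by
$$t\,(z-w)\prod_{p\in P}(z-pt)\prod_{q\in Q}(w-qt)\text{,}$$
where neither of $P$ and $Q$ contains the other. Then $\ab(\A)\geq n+1$, and $\A$ is not $K(\pi,1)$.
\end{theorem}

\begin{proof}
The complement of this restriction is homotopy equivalent to $\C^*\times F(P,Q)$. So $\ab((\A_X)^H)\geq4$ by \textbf{Lemma \ref{tri}}, and $\ab(\A_X)\geq5$ by (\ref{plusone}). The arrangement $\A^X$ is essential in dimension $n-4$. Parts (i) and (ii) of \textbf{Lemma \ref{ab}} give
$$\ab(\A)\geq(n-4)+5=n+1\text{,}$$
and part (iii) shows that $\A$ is not $K(\pi,1)$.
\end{proof}

\section{Proof of the Main Result}
We need one order ideal in type $D_4$ and one in type $F_4$. Up to one extra root in type $F_4$, they are the ideals that Hultman \cite{Hul16} found to obstruct supersolvability.

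Let $a,b,c,m$ be the simple roots of $D_4$, with $m$ at the central node. Let
$$J_D=\{m,\ a,\ b,\ c,\ a+m,\ b+m,\ c+m,\ a+b+m,\ a+c+m,\ b+c+m\}\text{.}$$
This order ideal omits only the two highest roots, $a+b+c+m$ and $a+b+c+2m$.

\begin{lemma}\label{D4}
The arrangement $\A(J_D)$ in $\C^4$ satisfies the hypothesis of \textbf{Theorem \ref{Obs}}, with $X=\{0\}$.
\begin{proof}
On the hyperplane $m=0$, the other nine roots restrict to
$$a\text{,}\quad b\text{,}\quad c\text{,}\quad a+b\text{,}\quad a+c\text{,}\quad b+c\text{.}$$
Put $z=a$, $w=-b$ and $t=c$. Up to sign, these forms are $z$, $w$, $t$, $z-w$, $z+t$ and $w-t$. So $P=\{-1,0\}$ and $Q=\{0,1\}$.
\end{proof}
\end{lemma}

Let $\alpha_1,\alpha_2,\alpha_3,\alpha_4$ be the simple roots of $F_4$ in the order of the diagram, with $\alpha_1$ and $\alpha_2$ long. We write roots as strings of coefficients. Let $J_F$ be the order ideal consisting of the fourteen roots
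\begin{gather*}
1000,\ 0100,\ 0010,\ 0001,\ 1100,\ 0110,\ 0011,\\
1110,\ 0120,\ 0111,\ 1120,\ 1111,\ 0121,\ 1220\text{.}
\end{gather*}
Each of the other ten positive roots is either $0122$ or at least $1121$ in the root poset.

\begin{lemma}\label{F4}
The arrangement $\A(J_F)$ in $\C^4$ satisfies the hypothesis of \textbf{Theorem \ref{Obs}}, with $X=\{0\}$.
\begin{proof}
Restrict to $\alpha_2=0$, and put $z=\alpha_1+\alpha_3$, $w=-\alpha_4$ and $t=\alpha_3$. Up to nonzero scalars, the other thirteen roots restrict as follows.
$$\begin{array}{l|l@{\qquad\qquad}l|l}
0010,\ 0110,\ 0120 & t & 1111 & z-w\\
1120,\ 1220 & z+t & 0001 & w\\
1110 & z & 0011,\ 0111 & w-t\\
1000,\ 1100 & z-t & 0121 & w-2t
\end{array}$$
So $P=\{-1,0,1\}$ and $Q=\{0,1,2\}$.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Main}]
(i) In types $A$, $B$, $C$ and $G_2$, every ideal arrangement is supersolvable \cite{Hul16}. Supersolvable arrangements are of fibre type, hence $K(\pi,1)$ \cite[Section 5.1]{OT92}.

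Any other irreducible $\Phi$ either has type $F_4$ or has a standard parabolic subsystem of type $D_4$. Accordingly, $J_F$ or $J_D$ is an order ideal of $\Phi^+$. Its arrangement is the product of an affine space with the arrangement of \textbf{Lemma \ref{F4}} or \textbf{Lemma \ref{D4}}. By \textbf{Theorem \ref{Obs}}, it is not $K(\pi,1)$.

(ii) Let $\Psi\subseteq\Phi$ be a standard parabolic subsystem of rank four. Prescribing the values of its simple roots defines an affine subspace $X$ of codimension four. The roots that are constant on $X$ are exactly those of $\Psi$. So the hyperplanes of $\Cat^{(k)}(\Phi)$ containing $X$ correspond to the positive roots of $\Psi$ whose value on $X$ is an integer between $-k$ and $k$. In each case we choose $X$ so that these roots form $J_D$ or $J_F$.

\textit{Types $D$ and $E$, with $k\geq2$.} Take $\Psi$ of type $D_4$, and define $X$ by
$$a=b=c=1\text{,}\qquad m=k-2\text{.}$$
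The roots of $J_D$ take integer values between $0$ and $k$. The two remaining positive roots take the values $k+1$ and $2k-1$, both of which exceed $k$.

\textit{Type $B_n$, with $n\geq4$ and $k\geq3$.} Take $\Psi$ of type $B_4$, in coordinates $e_1,\ldots,e_4$, and define $X$ by
$$(e_1,e_2,e_3,e_4)=\left(k-\tfrac12,\ k-\tfrac32,\ \tfrac32,\ \tfrac12\right)\text{.}$$
No short root of $\Psi$ takes an integer value. The long roots form a system of type $D_4$, whose simple roots take the values
$$a=e_1-e_2=1\text{,}\quad m=e_2-e_3=k-3\text{,}\quad b=e_3-e_4=1\text{,}\quad c=e_3+e_4=2\text{.}$$
The three maximal elements of $J_D$ take the values $k-1$, $k$ and $k$. The two positive long roots outside $J_D$ take the values $k+1$ and $2k-2$, both of which exceed $k$.

\textit{Type $F_4$, with $k\geq3$.} Take $\Psi=\Phi$, and define $X$ by
$$(\alpha_1,\alpha_2,\alpha_3,\alpha_4)=(1,\ 0,\ 1,\ k-2)\text{.}$$
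The maximal elements $1220$, $1111$ and $0121$ of $J_F$ take the values $3$, $k$ and $k$. The roots $1121$ and $0122$ take the values $k+1$ and $2k-2$, so every positive root outside $J_F$ has value greater than $k$.

In each case $X$ is a flat, and the localisation at $X$ is, modulo $X$, the arrangement of \textbf{Lemma \ref{D4}} or \textbf{Lemma \ref{F4}}. Since $\Cat^{(k)}(\Phi)$ is essential, \textbf{Theorem \ref{Obs}} gives $\ab(\Cat^{(k)}(\Phi))\geq n+1$ and shows that it is not $K(\pi,1)$.
\end{proof}

\section{Corollaries of the Main Result}
In type $D$, the failure of asphericity is far from rare. We use the positive roots $e_i\pm e_j$ with $i<j$.

\begin{corollary}\label{typeD}
Let $n\geq4$, and let $J$ be one of the $2^{n-2}$ order ideals of type $D_n$ that contain both $e_1-e_n$ and $e_1+e_n$. If $\A(J)$ is $K(\pi,1)$, then
$$\Phi^+\setminus J=\{e_i+e_j\mid 1\leq i<j\leq r\}$$
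for some $r\in\{1,\ldots,n-1\}$. So at least $2^{n-2}-n+1$ of these arrangements are not $K(\pi,1)$.
\begin{proof}
The ideal $J$ contains all roots $e_i-e_j$ and $e_i+e_n$. Its complement is an order filter in the shifted staircase $\{e_i+e_j\mid i<j\leq n-1\}$, and there are $2^{n-2}$ such filters. The empty filter corresponds to $r=1$.

Otherwise, let $r$ be maximal with $e_1+e_r\notin J$. Every missing root $e_i+e_j$ has $j\leq r$. If $e_{r-1}+e_r\notin J$, then the complement of $J$ has the stated form.

Suppose instead that $e_{r-1}+e_r\in J$, so that $r\geq3$. Among the positive roots supported on the indices $1$, $r-1$, $r$ and $n$, exactly $e_1+e_{r-1}$ and $e_1+e_r$ are missing from $J$. So the localisation at the flat where these four coordinates vanish is a copy of $\A(J_D)$. By \textbf{Lemma \ref{D4}} and \textbf{Theorem \ref{Obs}}, the arrangement $\A(J)$ is not $K(\pi,1)$.
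\end{proof}
\end{corollary}

We do not know whether the remaining arrangements with $2\leq r\leq n-2$ are $K(\pi,1)$.

The $k$-Catalan arrangement also occurs in birational geometry. Let $\Gamma\subset SL_2(\C)$ be a nontrivial finite subgroup, with McKay root system $\Phi$. The hyperplane arrangement that governs the symplectic resolutions of $\mathrm{Sym}^{k+1}(\C^2/\Gamma)$ is the cone over $\Cat^{(k)}(\Phi)$ \cite{BC20}.

\begin{corollary}
If $\Gamma$ is not cyclic and $k\geq2$, then this arrangement is not $K(\pi,1)$.
\begin{proof}
Its complement is $\C^*\times M(\Cat^{(k)}(\Phi))$, and $\Phi$ has type $D$ or $E$. So \textbf{Theorem \ref{Main}} applies.
\end{proof}
\end{corollary}

We now return to restrictions of general arrangements. A \textit{simple triangle} of a real line arrangement is a bounded triangular region whose closure meets only the three lines that bound it.

\begin{corollary}\label{simple}
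If $\A$ is $K(\pi,1)$, then $\ab(\A^X)\leq\dim X$ for every flat $X$. In particular, no restriction of $\A$ to a plane is the complexification of a real line arrangement with a simple triangle.
\begin{proof}
We may assume that $\A$ is essential. By \textbf{Lemma \ref{ab}},
$$n\geq\ab(\A)\geq\ab(\A^X)+\ab(\A_X)\geq\ab(\A^X)+n-\dim X\text{.}$$
For a simple triangle, take meridians of its three sides, based at an interior point and reached by straight segments. Any two of them commute, since the corresponding sides meet in a double point. So a simple triangle gives $\ab(\A^X)\geq3$.
\end{proof}
\end{corollary}

For arrangements of linear hyperplanes, the same conclusion holds for projective planes, by passing to a decone. So a counterexample to the heredity of asphericity cannot be detected by a simple triangle, and that question should again be regarded as open. In low dimensions, \textbf{Theorem \ref{Res}} comes close to a positive answer. The argument for planes is the one Adams \cite{Ada55} used in connection with Whitehead's asphericity problem.

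\begin{corollary}\label{low}
Let $\A$ be a $K(\pi,1)$ arrangement and let $X$ be a flat.
\begin{enumerate}
\item[(i)] If $\dim X=1$, then $\pi_1(M(\A^X))\to\pi_1(M(\A))$ is injective.
\item[(ii)] If $\dim X=2$, then $M(\A^X)$ has an acyclic regular covering. In particular, $\A^X$ is $K(\pi,1)$ unless $\pi_1(M(\A^X))$ has a nontrivial perfect normal subgroup.
\end{enumerate}
\begin{proof}
In (i), the group $K_X$ is free, and $H_1(K_X;\mathbb{Q})=0$ by \textbf{Theorem \ref{Res}}. So it is trivial.

For (ii), replace $M(\A^X)$ by a homotopy equivalent $2$-complex $Z$. For a normal subgroup $R$ of $\pi_1(Z)$, let $Z_R$ be the corresponding covering. Call $R$ \textit{good} if $H_2(Z_R;\F)=0$ for all fields $\F$. By \textbf{Theorem \ref{Res}}, the group $K_X$ is good.

The intersection of a chain of good subgroups is good. Indeed, the finitely many cells of a nonzero $2$-cycle in its covering stay distinct in the covering of some member of the chain. By Zorn's lemma, there is a minimal good subgroup $R$.

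Since $H_2(Z_R;\F_p)=0$ for all primes $p$, the abelian group $B=R/[R,R]=H_1(Z_R;\Z)$ is torsion-free. So $\F[B]$ is an integral domain. The second cellular boundary map of $Z_{[R,R]}$ is a map of free $\F[B]$-modules, and it becomes injective under the augmentation $\F[B]\to\F$. Hence any finite set of its columns has a maximal minor with nonzero augmentation. This minor is nonzero, so the map is injective.

Thus $[R,R]$ is good, and $R=[R,R]$ by minimality. Then $H_1(Z_R;\Z)=0$. The free abelian group $H_2(Z_R;\Z)$ vanishes as well, so $Z_R$ is acyclic. If the perfect group $R$ is trivial, then $Z_R$ is the universal cover and is contractible.
\end{proof}
\end{corollary}

\end{document}
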